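# A central limit theorem for the augmented IPW estimator under general sample splitting: non-Gaussian covariates, variance estimation and the boundary of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Mukherjee, Sen and Sur proved a central limit theorem (CLT) for a three-fold cross-fit augmented inverse probability weighting (AIPW) estimator when the number of covariates is proportional to the sample size. They assume independent Gaussian covariates, Gaussian errors and a correctly specified logistic propensity score. We prove a CLT, with an explicit variance, for any fixed collection of possibly overlapping subsamples, including no splitting, and for cross-fitting with a diverging number of folds. The covariates may be dependent and non-Gaussian, the errors heteroskedastic, and the propensity model misspecified. We also give a consistent variance estimator. Finally, for i.i.d. coordinates, we show that the Gaussian-design CLT holds for all feasible parameters if and only if the coordinate law has a finite exponential moment.

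## 1. Introduction

An observational comparison is often credible only after adjustment for many confounders. When their number $p$ is a fixed fraction of the sample size $n$ and there is no sparsity, the adjustment cannot be learned consistently. The usual justification of standard errors then breaks down.

Formally, the data are $n$ independent copies of $(y,A,x)$, consisting of an outcome, a binary treatment and covariates in $\mathbb R^p$. Under unconfoundedness and overlap, the average treatment effect is
$$\Delta=\mathbb E\{\mathbb E[y\mid A=1,x]-\mathbb E[y\mid A=0,x]\}.$$
The AIPW estimator [18] combines a fitted outcome regression with a fitted propensity score, often with cross-fitting [9].

Jiang, Mukherjee, Sen and Sur [13] found its limit law when $p/n$ has a positive limit. In their model $x$ has i.i.d. Gaussian coordinates, the outcome model is linear with Gaussian errors, and the propensity score is logistic. Three disjoint folds are used for the two fits and the final average. They leave open the effect of winsorizing, the construction of confidence intervals, non-Gaussian and correlated covariates, and schemes with fewer splits. They also ask which covariate laws obey the same CLT. This paper addresses these questions.

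### 1.1. Our contributions

1. **General splitting.** Theorem 3.2 gives one variance formula for arbitrary overlaps among the samples used in the three tasks. It covers the unsplit estimator, $K$-fold and repeated cross-fitting, and the scheme of [13]. It also covers $K\to\infty$, up to leave-one-out.
2. **General distributions.** Gaussianity is replaced by concentration of quadratic forms, together with exponential moments if the weights are not winsorized. The true propensity score needs only a weak overlap condition. The dimension may range from fixed $p$ up to any fixed fraction, less than one, of the threshold for the fits.
3. **Confidence intervals.** Theorem 3.3 gives a consistent variance estimator that requires no knowledge of the covariate law.
4. **The boundary of universality.** Theorem 3.4 identifies exactly the i.i.d. coordinate laws for which the CLT of [13] persists.

**Organization.** Section 2 gives the setting and related work, and Section 3 the results. Section 4 outlines the argument and Section 5 lists open questions. The proofs are in the appendices.

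### 1.2. Notation

Put $\kappa=p/n$, $\tilde x=(1,x^\top)^\top$, $Y=2A-1$, $\sigma(t)=1/(1+e^{-t})$ and $\ell(A,t)=\log(1+e^t)-At$. The matrices $X,\tilde X$ have rows $x_i^\top,\tilde x_i^\top$. We give $\mathbb R^n$ the inner product $\langle u,v\rangle_n=n^{-1}\sum u_iv_i$, so the adjoint of $X$ is $X^*=X^\top/n$. Operator norms refer to this inner product, and $\|\cdot\|_r$, $r<\infty$, is the $L^r$ norm of a random quantity.

We write $U\approx V$ if the norm of $U-V$ tends to zero in probability, and "whp" for "with probability tending to one". Everything may depend on $n$ except the positive constants $c,C$.

## 2. Setup

We make the following assumptions.

**(A1)** $\mathbb Ex=0$, $\mathbb Exx^\top=I$, and $\|x^\top Bx-\operatorname{tr}B\|_r\le C_r\|B\|_F$ for every deterministic matrix $B$ and every $r<\infty$.

**(A2)** The propensity score $\pi(x)=\mathbb P(A=1\mid x)$ satisfies $\operatorname{logit}\pi(x)=O_p(1)$.

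**(A3)** $y=\alpha^{(A)}+x^\top\beta^{(A)}+\epsilon$, with $|\alpha^{(a)}|+\|\beta^{(a)}\|\le C$. Given $(x,A)$, the error has mean zero, variance $\varsigma^2(x,A)\ge c$ and fourth moment at most $C$.

Thus $\Delta=\alpha^{(1)}-\alpha^{(0)}$. Condition (A1) holds for standardized independent coordinates with bounded moments of each order [1, Lemma B.26], and for isotropic laws with bounded Poincaré constant. It implies $\|x^\top b\|_r\le C_r\|b\|$.

The propensity score is fitted on a set $P\subset[n]$ by
$$\hat\theta_P=\operatorname*{argmin}_{\theta=(\theta_0,b)\in\Theta}\ \frac1n\sum_{i\in P}\ell(A_i,\tilde x_i^\top\theta)+\frac12b^\top\Lambda b .$$
Here $\Theta=\mathbb R^{p+1}$, or $\Theta=\{0\}\times\mathbb R^p$ if no intercept is fitted. Either $\Lambda=0$ (maximum likelihood) or $cI\preceq\Lambda\preceq CI$.

Isotropy is only a normalization. If the recorded covariates are $\Sigma^{1/2}x$, least squares and maximum likelihood give the same fitted values, and a ridge penalty $\lambda$ becomes $\Lambda=\lambda\Sigma^{-1}$.

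Let $\hat y_{a,R}$ be the least squares predictor, with intercept, fitted to the units of $R$ with $A_i=a$. Given deterministic triples $(P_m,R_m,V_m)$ of subsets of $[n]$ and weights $t_m\ge0$ summing to one, set $\hat\Delta=\hat\Delta_1-\hat\Delta_0$, where
$$\hat\Delta_a=\sum_m\frac{t_m}{|V_m|}\sum_{i\in V_m}\Big\{\hat y_{a,R_m}(x_i)+1\{A_i=a\}\,\omega_a(\tilde x_i^\top\hat\theta_{P_m})\big(y_i-\hat y_{a,R_m}(x_i)\big)\Big\}.$$
The *plain* weights are $\omega_1=1/\sigma$ and $\omega_0=1/(1-\sigma)$.

**(A4)** Either $\omega_0,\omega_1$ are fixed bounded Lipschitz functions, such as winsorized weights, or they are plain and $\sup_n\sup_{\|b\|\le T}\mathbb Ee^{x^\top b}<\infty$ for every $T$.

We consider two kinds of scheme.

- A *finite scheme* has a fixed number of triples, and all sets have size at least $cn$. The sets may overlap in any way. The *unsplit* scheme is the single triple $([n],[n],[n])$.
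- *Fine cross-fitting* uses a partition $V_1,\dots,V_K$ of $[n]$ with $\max_k|V_k|=o(n)$, and takes $P_k=R_k=V_k^c$ and $t_k=|V_k|/n$.

With $Z$ an independent standard normal variable, let
$$\kappa_*=\inf_{\theta\in\Theta}\mathbb E(Y\tilde x^\top\theta+Z)_-^2\le\tfrac12 .$$

**Definition 2.1.** A finite scheme is *feasible* if, for some $c>0$ and all $m,a$,
$$p\le(1-c)\,|R_m|\,\mathbb P(A=a),\qquad\text{and, when }\Lambda=0,\qquad p\le(1-c)\,|P_m|\,\kappa_* .$$
Fine cross-fitting is feasible if the unsplit scheme is.

Apart from the margin $c$, the first condition is necessary for least squares to be defined. In the Gaussian logistic model, the second is the sharp threshold for existence of the maximum likelihood estimator [6].

### 2.1. Background

**Treatment effects in the proportional regime.** Yadlowsky [22] established root-$n$ consistency and excess variance for estimators based on least squares. Celentano and Wainwright [7] and Chen, Liu and Mukherjee [8] construct other estimators that permit $p>n$, mainly for Gaussian covariates with known covariance. Lahiry, Mukherjee and Sur [17] prove a CLT for a cross-fitted estimator in linear mediation models. Jain, Braun and Imaizumi [12] prove consistency of a corrected unsplit estimator with Gaussian covariates and known assignment probabilities. To our knowledge, [13] remains the strongest distributional result for the AIPW estimator considered here.

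**Logistic regression.** Equations (3.2) below extend those of Sur and Candès [19]. We solve them by adapting the convex program of Koriyama and Bellec [16]. Equation (3.4) extends the equation of Bellec and Koriyama [3] for overlapping subsamples. The description of a fitted score as a non-Gaussian projection plus Gaussian noise appears in [21]; see also [24].

**Variance estimation.** Heteroskedasticity with many regressors is studied in [5]. We use the leave-one-out device of Kline, Saggio and Sølvsten [15] and Jochmans [14].

## 3. Main Results

The variance is expressed through one generic row $\zeta=(\iota,x,A)$, where $\iota$ is uniform on $[n]$ and independent of $(x,A)$. Write $1_P=1\{\iota\in P\}$. We first treat finite schemes.

**The propensity score.** Fix a training set $P$. Given $\theta=(\theta_0,b)\in\Theta$ and $s,\tau,\varpi>0$, let $G\sim\mathcal N(0,s^2)$ be independent of $\zeta$, and define
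$$\xi=\tilde x^\top\theta+G,\qquad \eta=\xi+\tau\psi,\qquad \psi=1_P\,(A-\sigma(\eta)).\tag{3.1}$$
By monotonicity this determines $\eta$. The variables $\eta$ and $\xi$ will describe the fitted and the leave-one-out linear predictors. A dot denotes differentiation in $G$. With $Q=(\Lambda+\varpi I)^{-1}$, impose
$$\mathbb E[x\psi]=\Lambda b,\qquad \varpi=-\mathbb E\dot\psi,\qquad \tau=\frac{\operatorname{tr}Q}{n},\qquad s^2=\frac{\operatorname{tr}Q^2}{n}\,\mathbb E\psi^2,\tag{3.2}$$
together with $\mathbb E\psi=0$ if an intercept is fitted. A subscript $m$ refers to $P=P_m$.

**The outcome regression.** Fix an arm $a$. Put
$$D_m=1_{R_m}1\{A=a\},\quad d_m=\mathbb ED_m,\quad e_m=\frac{n}{|V_m|}1_{V_m},\quad v_m=e_m\big(1-1\{A=a\}\omega_a(\eta_m)\big).$$
Define
$$f_m=-\Big(1-\frac{\kappa D_m}{d_m}\Big)v_m+D_m(\tilde x^\top\vartheta_m+\mu_m\eta_m),\tag{3.3}$$
where $\mu_m\in\mathbb R$ and $\vartheta_m\in\mathbb R^{p+1}$ are chosen so that $\mathbb E\dot f_m=0$ and $\mathbb E[\tilde xf_m]=0$.

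**Dependence between fits.** Let $(G_m,N_m)_m$ be a centered Gaussian vector, independent of $\zeta$, with $\mathbb EG_m^2=s_m^2$ and
$$\mathbb E[G_mG_l]=\frac{\operatorname{tr}(Q_mQ_l)}{n}\,\mathbb E[\psi_m\psi_l],\tag{3.4}$$
$$\mathbb E[G_mN_l]=-d_l\,\frac{\mathbb E[f_l\eta_m]}{\mathbb E[D_l\dot\eta_m]},\tag{3.5}$$
$$\mathbb E[N_mN_l]=\kappa\,\frac{\mathbb E[f_mf_l]+\mathbb E[D_l\dot f_m]\,\mathbb E[G_mN_l]/d_l+\mathbb E[D_m\dot f_l]\,\mathbb E[G_lN_m]/d_m}{1-\kappa\,\mathbb E[D_mD_l]/(d_md_l)}.\tag{3.6}$$
Only (3.4) is implicit, and it is one scalar equation for each pair. Finally, set
$$w_a=\sum_mt_m\Big(e_m+f_m+\frac{D_mN_m}{d_m}\Big),\qquad \bar e=\sum_mt_me_m,$$
$$\sigma_n^2=\mathbb E[\varsigma^2w_0^2]+\mathbb E[\varsigma^2w_1^2]+\mathbb E[\bar e^2]\,\|\beta^{(1)}-\beta^{(0)}\|^2.\tag{3.7}$$
For fine cross-fitting, use the formulas of the unsplit scheme with $v$ replaced by $(1-D\omega_a(\xi))/(1-\kappa D/d)$.

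**Lemma 3.1.** *Assume (A1)–(A4) and feasibility.*

*(i) System (3.2) has a unique solution. It satisfies $\|\theta\|+\tau+\|Q\|\le C$ and $s\le C\sqrt\kappa$.*

*(ii) The coefficients in (3.3), and a Gaussian law satisfying (3.4)–(3.6), exist and are unique.*

**Theorem 3.2.** *Assume (A1)–(A4). For a feasible finite scheme, or feasible fine cross-fitting, all fits exist whp, $\sigma_n\asymp1$, and*
$$\sqrt n\,(\hat\Delta-\Delta)/\sigma_n\xrightarrow{d}\mathcal N(0,1).$$

The formula is simplest at the two extremes. With $D=1\{A=a\}$ and $d=\mathbb P(A=a)$,
$$\mathbb Ew_a^2=1+\frac{\mathbb Ef^2}{1-\kappa/d},\qquad
f=\begin{cases}D\{(1-\kappa/d)\,\omega_a(\eta)+L\}-1&\text{without splitting},\\ D\{\omega_a(\xi)+L\}-1&\text{for fine cross-fitting}.\end{cases}$$
Here $L$ is the linear combination of $\tilde x$ and $\eta$ that makes $f$ orthogonal to $\tilde x$ and $G$. Both schemes admit three times as many covariates as the scheme of [13] with equal folds.

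To estimate the variance, write $\hat\Delta=\langle\mathbf w,y\rangle_n$. The vector $\mathbf w$ depends only on $(X,A)$ and is given in Section 4. Fit least squares in each arm on the whole sample, with hat matrix $H$ and slopes $\hat\beta^{(a)}$. Define the matrix $M$ by $(My)_i=(x_i-\bar x)^\top(\hat\beta^{(1)}-\hat\beta^{(0)})$. Put $\hat s_i=y_i\,(y-Hy)_i/(1-H_{ii})$ and
$$\hat\sigma^2=\frac1n\sum_i\min(\mathbf w_i^2,n^{1/3})\,\hat s_i+\mathbb E[\bar e^2]\Big\{\|My\|_n^2-\frac1n\sum_i(M^\top M)_{ii}\,\hat s_i\Big\}.$$
The factor $\mathbb E\bar e^2$ is determined by the scheme.

**Theorem 3.3.** *Under the conditions of Theorem 3.2, $\hat\sigma^2\approx\sigma_n^2$. Hence $\sqrt n(\hat\Delta-\Delta)/\hat\sigma\xrightarrow{d}\mathcal N(0,1)$.*

In general $\sigma_n$ depends on the covariate law. To study universality, consider the model of [13] in our scaling:
$$\pi(x)=\sigma(x^\top\beta),\quad \|\beta\|\to\gamma>0,\quad\|\beta\|_\infty\to0,\quad \Lambda=\lambda I,\quad \varsigma^2\text{ constant in each arm},\tag{3.8}$$
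with plain weights and fixed $\lambda\ge0$. The condition on $\|\beta\|_\infty$ is weaker than the Wasserstein convergence assumed in [13].

Let $\sigma_{n,\mathrm G}$ be the value of $\sigma_n$ for $x\sim\mathcal N(0,I)$. By uniqueness and rotational invariance, the slopes in $\theta_m$ and $\vartheta_m$ are then multiples of $\beta$. So $\sigma_{n,\mathrm G}$ involves only finitely many scalar unknowns.

**Theorem 3.4.** *Assume (A3) and (3.8), and let $x$ have independent coordinates with mean zero and variance one.*

*(i) Suppose $\sup_{n,j}\mathbb Ee^{c|x_j|}<\infty$ for some $c>0$. For every scheme that is feasible for Gaussian covariates, the conclusions of Theorems 3.2 and 3.3 hold with $\sigma_{n,\mathrm G}$ in place of $\sigma_n$.*

*(ii) Suppose the coordinates share a fixed law with $\mathbb Ee^{c|x_j|}=\infty$ for every $c>0$. Consider the estimator of [13], which uses maximum likelihood without intercept and averages over the six orderings of three equal folds. Let the errors be standard Gaussian. For all sufficiently small positive $\gamma$ and $\lim p/n$, there is a sequence $\beta$ satisfying the conditions of [13] for which $\sqrt n(\hat\Delta-\Delta)$ is not tight.*

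## 4. Proof Outline

Bold letters denote sample versions, with $\tilde x_i^\top\hat\theta_{P_m}$ in place of $\eta_m$. We treat $\mathbf D$ as a diagonal matrix. For $\mathbf v\in\mathbb R^n$, let
$$\mathbf q(\mathbf v)=-\mathbf v+\mathbf D\tilde X(\tilde X^*\mathbf D\tilde X)^{-1}\tilde X^*\mathbf v .$$
This is the unique vector of the form $-\mathbf v+\mathbf D\tilde X\vartheta$ annihilated by $\tilde X^*$. Substituting the least squares formula gives
$$\hat\Delta_a=\langle\mathbf w_a,y\rangle_n,\qquad \mathbf w_a=\sum_mt_m\{\mathbf e_m+\mathbf q_m(\mathbf v_m)\}.$$
The vector $\mathbf w_a$ vanishes outside arm $a$ and satisfies $\tilde X^*\mathbf w_a=\tilde X^*\bar{\mathbf e}$. With $\mathbf w=\mathbf w_1-\mathbf w_0$, it follows that
$$\sqrt n(\hat\Delta-\Delta)=T_1+T_2,\qquad T_1=\sqrt n\langle\mathbf w,\epsilon\rangle_n,\qquad T_2=\sqrt n\langle\bar{\mathbf e},X(\beta^{(1)}-\beta^{(0)})\rangle_n.\tag{4.1}$$
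This is the decomposition of [13]. We analyze it by finding the empirical distribution of $\mathbf w_a$, in three steps.

**Transfer rules.** Multiplication by $X$ and $X^*$ is translated into operations on functions of one row. The rules are those of approximate message passing [2], in a form close to [23]. We derive the version we need by a leave-one-out argument (compare [10]).

**Two contractions.** The logistic score equation and the equation $\tilde X^*\mathbf q=0$ each become a contraction on a Gaussian space, in the spirit of [4]. Their fixed points give approximate solutions to the sample equations. No independence between the fits is used, which is why overlaps are allowed.

**Stability.** A lower bound on Gram matrices, robust to deleting rows, shows that the exact solutions are close to the approximate ones.

## 5. Discussions and Open Questions

(i) *Other covariate laws.* Condition (A1) excludes elliptical laws whose radius does not concentrate. We expect them to require a version of $\tau$ that varies from row to row.

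(ii) *Other learners.* Our proof uses a quadratic penalty and does not cover the Lasso. Least squares in a correct outcome model is what removes the bias in (4.1); see [7] for what happens otherwise.

(iii) *Moments.* Theorem 3.4(ii) concerns plain weights evaluated out of sample. We have not determined the minimal moment conditions for the winsorized or the unsplit estimator.

## Appendix A. Proofs of the main results

### A.1. Intermediate results

Let $\zeta_i=(i,x_i,A_i)$. A row may also carry auxiliary variables, provided the rows remain independent. Work in the $L^2$ space generated by $\zeta$ and an independent i.i.d. Gaussian sequence. Let $\mathcal G$ be the closed linear span of that sequence, and $\Pi$ the orthogonal projection onto $\mathcal G$.

Every separable Hilbert space embeds isometrically in $\mathcal G$. So there is a bilinear map $(B,u)\mapsto\Gamma_Bu\in\mathcal G$, defined for $p\times p$ matrices $B$ and $u\in L^2$, with
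$$\mathbb E[\Gamma_Bu\;\Gamma_{B'}u']=n^{-1}\operatorname{tr}(B^\top B')\,\mathbb E[uu'].\tag{A.1}$$

**Proposition A.1.** *Assume (A1) and $p\le n/2$. There is a class of $L^2$-bounded sequences $u$, called* tame, *with associated random vectors $[u]\in\mathbb R^n$ and $h[u]\in\mathbb R^p$ that are linear in $u$ up to $\approx$. For tame variables and deterministic $B,B'$ of bounded norm, the following hold.*

*(T1) $\Gamma_Bu$ is tame, and so is any $L^2$ limit, uniform in $n$, of tame sequences. If $F$ is uniformly Lipschitz in its last $k\ge0$ arguments and $\|F(\zeta,0)\|_4\le C$, then $u=F(\zeta,u_1,\dots,u_k)$ is tame and $[u]\approx(F(\zeta_i,[u_1]_i,\dots,[u_k]_i))_i$.*

*(T2) $\langle[u],[u']\rangle_n\approx\mathbb E[uu']$ and $\langle Bh[u],B'h[u']\rangle\approx\mathbb E[\Gamma_Bu\,\Gamma_{B'}u']$. Also $\|Bh[u]\|_\infty\approx0$, and $n^{-1}\sum_i[u]_i^21\{|[u]_i|>r_n\}\approx0$ whenever $r_n\to\infty$.*

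*(T3) $XBh[u]\approx[\Gamma_Bu]+n^{-1}(\operatorname{tr}B)[u]$.*

*(T4) If $\Pi u=\Gamma_Bu'$, then $X^*[u]\approx\mathbb E[xu]+h[u]+Bh[u']$.*

*(T5) If $b_i$ is a function of the rows other than $i$ and $\max_i\|b_i-Bh[u]\|\approx0$, then $(x_i^\top b_i)_i\approx[\Gamma_Bu]$.*

The next three lemmas are stated under the conditions of Theorem 3.2.

**Lemma A.2.** *Whp $\|\tilde X\|\le C$. Let $D=1_R$ or $D=1_R1\{A=a\}$, with $|R|\ge cn$ and $\kappa\le(1-c)\mathbb ED$. Then there are $c',\delta>0$ such that whp*
$$\frac1n\sum_{i\notin J}D_i\tilde x_i\tilde x_i^\top\succeq c'I\qquad\text{for all }J\text{ with }|J|\le\delta n .$$

**Lemma A.3.** *Let $P$ be a propensity training set of a feasible finite scheme. There is a tame $G\in\mathcal G$ of variance $s^2$ with $G=\Gamma_Q\psi$. The vector $\check\theta=\theta+(0,Qh[\psi])$ satisfies $\tilde X\check\theta\approx[\eta]$. For any $k_n=o(n)$, whp all fits $\hat\theta_{P\setminus J}$ with $|J|\le k_n$ exist and are unique, and*
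$$\max_{|J|\le k_n}\|\hat\theta_{P\setminus J}-\check\theta\|\approx0 .$$

**Lemma A.4.** *Fix a triple and an arm. Let $v$ be a tame function of $(\zeta,G)$, locally Lipschitz in $G$, with $\mathbb E|\dot v|\le C$. Then $f$ in (3.3) is well defined. There is a tame $N\in\mathcal G$ such that $q=f+DN/d$ is tame and*
$$\Pi q=N=-\Gamma_Iq,\qquad\mathbb E[\tilde xq]=0.\tag{A.2}$$
*If $\mathbf v\approx[v]$, then $\mathbf q(\mathbf v)\approx[q]$.*

We also use two standard facts. First, (A1), (A2) and the Paley–Zygmund inequality give $c_0>0$ such that, for every $\theta$ and every $\{0,1\}$-valued function $a(x)$,
$$\mathbb P\big(|\tilde x^\top\theta|\ge c_0\|\theta\|,\ A=a(x)\big)\ge c_0.\tag{A.3}$$
The second is the VC inequality. For $N$ i.i.d. points and a class of sets of VC dimension $k$, the uniform deviation of empirical means is at most $C\sqrt{k/N}+u$ with probability at least $1-e^{-cNu^2}$. This remains true if the indicators are multiplied by a fixed function bounded by one.

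### A.2. Proof of Theorem 3.2

**Step 1: finite schemes.** We claim that $v_m$ is tame and $\mathbf v_m\approx[v_m]$. For bounded Lipschitz weights this follows from Lemma A.3 and (T1).

For plain weights, truncate $\omega_a$ at a large level. The truncation can be removed if the weights have bounded fourth moments in the population and in the sample. The population bound follows from (A4) and $|\eta|\le|\xi|+\tau$. Since $0<\dot\eta\le1$, we also get $\mathbb E|\dot v_m|\le C$.

For the sample bound, note that $\omega_A(t)=e^{\ell(A,t)}$. Adding an observation to the training set cannot increase its own loss, so
$$\omega_{A_i}(\tilde x_i^\top\hat\theta_P)\le\omega_{A_i}(\tilde x_i^\top\hat\theta_{P\setminus i})\le1+\exp|\tilde x_i^\top\hat\theta_{P\setminus i}|.\tag{A.4}$$
The fit $\hat\theta_{P\setminus i}$ is independent of $x_i$. By (A4), the right side has bounded fourth moment on the event $\|\hat\theta_{P\setminus i}\|\le C$. By Lemma A.3 these events hold simultaneously whp. The sample fourth moment is therefore $O_p(1)$, which proves the claim.

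Lemma A.4 now gives
$$\mathbf w_a\approx[w_a].\tag{A.5}$$
Section B.5 checks that the variables $G_m,N_m$ constructed in the lemmas satisfy (3.4)–(3.6).

**Step 2: fine cross-fitting.** Let $\mathbf v_i=1-D_i\omega_a(\tilde x_i^\top\hat\theta_{V_k^c})$ for $i\in V_k$. Lemma A.3 with $P=[n]$, together with (T5), shows that the vector of out-of-fold linear predictors is $\approx[\xi]$. As in Step 1, $\mathbf v\approx[1-D\omega_a(\xi)]$.

Let $\Sigma_k=n^{-1}\sum_{i\notin V_k}D_i\tilde x_i\tilde x_i^\top$ and $\vartheta_k=\Sigma_k^{-1}\tilde X^*1_{V_k}\mathbf v$. Let $\mathbf S$ be block diagonal, with entries $S_{ij}=\tilde x_i^\top\Sigma_k^{-1}\tilde x_j/n$ for $i,j\in V_k$. Then
$$\mathbf w_a-\mathbf 1=-\mathbf v+\sum_k\mathbf D1_{V_k^c}\tilde X\vartheta_k=-(\mathbf v+\mathbf{DSv})+\mathbf D\tilde X\sum_k\vartheta_k .$$
This vector is annihilated by $\tilde X^*$. It therefore equals $\mathbf q(\mathbf v+\mathbf{DSv})$ for the unsplit scheme. Put $\chi=\kappa/(d-\kappa)$. Since $1+\chi D=(1-\kappa D/d)^{-1}$, (A.5) follows from Lemma A.4 once we show $\mathbf{Sv}\approx\chi\mathbf v$.

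By Lemma A.2, $\max_k\|\Sigma_k^{-1}\|$ and $\|\mathbf S\|$ are bounded whp. We may thus truncate the entries of $\mathbf v$ at a fixed level $T$. Condition on the rows outside $V_k$, on the event $\|\Sigma_k^{-1}\|\le C$. The pairs $(x_j,\mathbf v_j)$, $j\in V_k$, are then independent, and isotropy gives $\|\mathbb E[\tilde x_j\mathbf v_j]\|\le T$. Hence, for $i\in V_k$,
$$\mathbb E\Big(\sum_{j\ne i}S_{ij}\mathbf v_j\Big)^2\le CT^2\,\frac{|V_k|(p+1)+|V_k|^2}{n^2}\to0 .$$

For the diagonal, (A1) gives $S_{ii}\approx n^{-1}\operatorname{tr}\Sigma_k^{-1}$ uniformly in $i$. These traces are uniformly $\approx\hat\chi:=n^{-1}\operatorname{tr}(\tilde X^*\mathbf D\tilde X)^{-1}$, because the inverses differ by bounded matrices of rank $o(n)$. Apply this to singleton folds. By the Sherman–Morrison formula, the leverages in arm $a$ are uniformly $\approx\hat\chi/(1+\hat\chi)$. They sum to $p+1$, so $d\hat\chi/(1+\hat\chi)\approx\kappa$ and $\hat\chi\approx\chi$.

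**Step 3: normality.** The vectors $\mathbf w_0,\mathbf w_1$ have disjoint supports. By (A.5), (T1) and (T2),
$$\operatorname{Var}(T_1\mid X,A)\approx\mathbb E[\varsigma^2w_0^2]+\mathbb E[\varsigma^2w_1^2]=:\nu_1,\qquad\max_i|\mathbf w_i|=o_p(\sqrt n).$$
Lyapunov's bound gives $\mathbb E[e^{\mathrm iuT_1}\mid X,A]\approx e^{-u^2\nu_1/2}$ for bounded $u$.

The term $T_2$ is a function of $X$. It is a normalized sum of independent centered variables with bounded third moments, and its variance is the last term of (3.7). Thus
$$\mathbb Ee^{\mathrm iu(T_1+T_2)}=e^{-u^2\sigma_n^2/2}+o(1).$$
Finally, $w_a$ is bounded in $L^2$ and $\mathbb Ew_a=1$, so $\sigma_n\asymp1$. ∎

### A.3. Proof of Theorem 3.3

By Lemma A.2 and the Sherman–Morrison formula, whp $\|M\|\le C$ and $\max_iH_{ii}\le1-c$. Thus $\hat\sigma^2=y^\top By/n$, where $B$ depends only on $(X,A)$ and $\|B\|\le Cn^{1/3}$. Let $\bar y=\mathbb E[y\mid X,A]$. By (A3),
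$$\operatorname{Var}(\hat\sigma^2\mid X,A)\le C\|B\|^2(1+\|\bar y\|_n^2)/n\approx0 .$$
Since $H\bar y=\bar y$, we have $\mathbb E[\hat s_i\mid X,A]=\varsigma_i^2$. Hence
$$\mathbb E[\hat\sigma^2\mid X,A]=\frac1n\sum_i\min(\mathbf w_i^2,n^{1/3})\varsigma_i^2+\mathbb E[\bar e^2]\,\|M\bar y\|_n^2 .$$
The first term is $\approx\nu_1$ by (A.5) and (T2). In the second, $\|M\bar y\|_n^2$ is the sample variance of $x_i^\top(\beta^{(1)}-\beta^{(0)})$, which is $\approx\|\beta^{(1)}-\beta^{(0)}\|^2$. ∎

### A.4. Proof of Theorem 3.4(i)

Conditions (A1) and (A2) hold. Put $\bar\beta=\beta/\|\beta\|$. By the central limit theorem, we can attach to each row a standard normal $Z$ with $\|Z-x^\top\bar\beta\|_2\to0$. With $U$ uniform and independent of $(x,Z)$, realize $A=1\{U\le\sigma(x^\top\beta)\}$ and put $A'=1\{U\le\sigma(\|\beta\|Z)\}$. Then $\mathbb P(A\ne A')\to0$.

Construct $\psi,\eta,D,v,f$ from $(\iota,Z,A')$, using the parameters of the Gaussian model and writing $Z$ in place of $x^\top\bar\beta$. All scalar equations hold exactly. Replacing $(Z_i,A_i')$ by $(x_i^\top\bar\beta,A_i)$ changes the sample vectors by $o_p(1)$, by truncation and the last part of (T2). The proofs of Lemmas A.3 and A.4 and of both theorems therefore apply once we check two points.

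First, the vector equations $\mathbb E[x\psi]=\lambda b$ and $\mathbb E[xf]=0$ must hold up to $o(1)$, which is all those proofs need. For smooth compactly supported $\phi$, Taylor expansion in $x_j$ gives
$$\mathbb E[x_j\phi(x^\top\bar\beta)]=\bar\beta_j\mathbb E\phi'(x^\top\bar\beta)+O(\bar\beta_j^2).$$
Since $\sum_j\bar\beta_j^4\to0$, we obtain
$$\big\|\mathbb E[x\phi(Z)]-\bar\beta\,\mathbb E[Z\phi(Z)]\big\|\to0 .$$
Both terms are linear in $\phi$ with norm at most $\|\phi(Z)\|_2$. The convergence is thus uniform on compact subsets of Gaussian $L^2$. The functions $\mathbb E[\psi\mid Z=z]$ and $\mathbb E[f\mid Z=z]$ lie in such a set, because they and their derivatives are bounded by $Ce^{C|z|}$. This proves the first point.

Second, (A4) was used only in Steps 1 and 2, to bound exponential moments of linear predictors. In the population these predictors are now Gaussian. In the sample, Lemma A.3 and (T2) show that the slopes $b$ of all leave-out fits satisfy $\|b\|\le C$ and $\|b\|_\infty=o_p(1)$, uniformly. When $\|b\|_\infty$ is small, independence of the coordinates gives $\mathbb Ee^{\pm4x^\top b}\le e^{C\|b\|^2}$. This replaces (A4). ∎

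### A.5. Proof of Theorem 3.4(ii)

Write $x=(z,x')$, where $z$ is the first coordinate. Since $z$ has no exponential moment, there are sequences $t\to\infty$ and $\varepsilon\to0$ with
$$\mathbb P(t\le|z|\le t+1)\ge e^{-\varepsilon^2t},\qquad\varepsilon\ge t^{-1/2}.$$
We work along $n=\lceil e^{1.1\varepsilon t}\rceil$, so that $\varepsilon\ge1/\log n$. Take
$$\beta=(\varepsilon,\gamma p^{-1/2},\dots,\gamma p^{-1/2}),$$
with $\varepsilon=0$ for other sample sizes. The empirical law of $\sqrt n\beta$ converges in Wasserstein-2 distance, as required in [13]. Put $Z=x^\top\beta-\varepsilon z$. Call the folds $S_1,S_2,S_3$, and let $\mathbb P_1$ denote the average over $S_1$.

**The fits are bounded.** Symmetrization and the inequalities of Khintchine and Jensen give $\mathbb E|\tilde x^\top\theta|\ge c\|\theta\|$. So (A.3) holds, with $c_0$ independent of $\kappa$ and of $\gamma\le1$. Let $\kappa$ be small. By the VC inequality, whp, for every $b$ a fraction $c_0/2$ of each fold has $Yx^\top b\le-c_0\|b\|$. The average loss on the fold is then at least $c_0^2\|b\|/2$. Hence the fits exist, are unique, and have norm at most a constant $C_0$.

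**The first coefficient is not too small.** Let $\hat a$ be the first coefficient fitted on $S_1$. Let $\hat\sigma_i$ be the fitted probabilities when this coefficient is held at zero. The profile loss has second derivative at most $\mathbb P_1z^2/4$. Its derivative at zero is $-\phi_0$, where $\phi_0=\mathbb P_1z(A-\hat\sigma)$. Thus $\hat a\ge4\phi_0/\mathbb P_1z^2$ whenever $\phi_0>0$.

Dominated convergence gives $\mathbb E[z\sigma(Z+\varepsilon z)\mid Z]=\varepsilon\sigma'(Z)+o(\varepsilon)$ uniformly in $Z$. Also $\mathbb P(A=1\mid Z)=\sigma(Z)+O(\varepsilon)$. Consequently
$$\mathbb E[z\mid A,x']=\varepsilon(A-\sigma(Z))+o(\varepsilon)\quad\text{in }L^1.$$
Given all $(A_i,x_i')$, the $z_i$ are independent and the $\hat\sigma_i$ are fixed. Since $n^{-1/2}=o(\varepsilon)$,
$$\phi_0/\varepsilon=\mathbb P_1(A-\sigma(Z))A-\mathbb P_1(A-\sigma(Z))\hat\sigma+o_p(1).$$
The first term is $\approx\mathbb E\sigma'(Z)\ge1/4-\gamma^2/16$. For the second, each function $\sigma(x'^\top b)$ is a mixture of indicators of half-spaces, and $\mathbb E[A-\sigma(Z)\mid x']=O(\varepsilon)$. The VC inequality bounds that term by $C\sqrt\kappa+o_p(1)$. For small $\kappa$ and $\gamma$, we conclude that $\hat a\ge0.7\varepsilon$ whp.

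**One weight is very large.** Condition on $S_1$, and let $\hat b'$ be the remaining fitted coefficients. By Markov's inequality, with probability at least $1/2$ a new $x'$ satisfies
$$|Z|\le1,\qquad\|x'\|^2\le8p,\qquad|x'^\top\hat b'|\le3C_0 .$$
The probability that, in addition, $t\le|z|\le t+1$ and $Y=-\operatorname{sign}z$ is at least
$$\tfrac12e^{-\varepsilon^2t}\sigma(-\varepsilon(t+1)-1)=n^{-10/11+o(1)}.$$
So whp $S_3$ contains such a unit $i_0$. Its inverse propensity weight is at least $e^{0.7\varepsilon t-3C_0}=n^{7/11+o(1)}$.

**Augmentation does not cancel it.** Let $a=A_{i_0}$. On the units of $S_3$ in arm $a$, Section 4 gives $(\mathbf w_a)_i=\Omega_i+\tilde x_i^\top\vartheta$ for some random $\vartheta$, where
$$\Omega_i=\frac{n}{6|S_3|}\big\{\omega_a(\tilde x_i^\top\hat\theta_{S_1})+\omega_a(\tilde x_i^\top\hat\theta_{S_2})\big\}.$$
Suppose $\|\mathbf w\|_n\le T$ for a fixed $T$. The fits are bounded and independent of $S_3$. So whp all but a fraction $c_0/4$ of $S_3$ has $\Omega_i\le C$ and $|\mathbf w_i|\le CT$. By (A.3) and the VC inequality, a fraction $c_0/2$ has $A_i=a$ and $|\tilde x_i^\top\vartheta|\ge c_0\|\vartheta\|$. Hence $\|\vartheta\|\le C(1+T)$, and
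$$|\mathbf w_{i_0}|\ge n^{7/11+o(1)}-C(1+T)\sqrt n .$$
This contradicts $|\mathbf w_{i_0}|\le T\sqrt n$. Thus $\|\mathbf w\|_n\to\infty$ in probability along the subsequence. By (4.1), given $(X,A)$ the scaled error is Gaussian with variance $\|\mathbf w\|_n^2$. It is therefore not tight. ∎

## Appendix B. Proofs of intermediate results

### B.1. Proof of Lemma A.2

We use the following result [20, Corollary 2]. For $n\ge2p$ i.i.d. centered isotropic vectors whose unit linear forms have bounded eighth moments, with probability at least $1-1/p$,
$$\|X^*X-I\|\le C\big(\max_i\|x_i\|^2/n+\sqrt{p/n}\big).$$
Append independent Gaussian coordinates to reach dimension $\lfloor n/2\rfloor$. By (A1), the maximal squared norm is $O(n)$ whp. Hence $\|\tilde X\|\le C$ whp.

Split $R=R'\cup R''$, with $|R''|\asymp n$ so small that $\kappa\le(1-c/2)d'$, where $d'=\mathbb E[D1_{R'}]$. Put $\Sigma'=n^{-1}\sum_{R'}D_i\tilde x_i\tilde x_i^\top$. For fixed $t>0$ let $\chi_t=n^{-1}\operatorname{tr}(\Sigma'+tI)^{-1}$. The Sherman–Morrison formula and (A1) give
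$$\frac{p+1}n\ge\frac1n\operatorname{tr}\Sigma'(\Sigma'+tI)^{-1}\approx d'\frac{\chi_t}{1+\chi_t}.$$
So whp $\chi_t\le C_1$, with $C_1$ independent of $t$. Then $\Sigma'$ has at most $2C_1tn$ eigenvalues below $t$. After the rows in $J$ are deleted, it has at most $(2C_1t+\delta)n$ such eigenvalues. Let $\mathcal V_J$ be the span of their eigenvectors, which is independent of the rows in $R''$.

The events $\{D=1,\ |\tilde x^\top\theta|\ge c_0\|\theta\|\}$, for $\theta\in\mathcal V_J$, have VC dimension $O((t+\delta)n)$. Let $t$ and $\delta$ be small. By (A.3), with conditional probability at least $1-e^{-c_2n}$, every one of these events contains at least $c_0|R''|/2$ rows of $R''$. The constant $c_2$ does not depend on $t$ or $\delta$. For small $\delta$ we can therefore take a union bound over $J$, and at least $c_0|R''|/4$ of those rows lie outside $J$.

Let $|\theta|_J^2$ be the quadratic form in the statement. We have shown that $|\theta|_J\ge c\|\theta\|$ on $\mathcal V_J$. For general $\theta$, write $\theta=\theta_1+\theta_2$ with $\theta_1\in\mathcal V_J$ and $\theta_2\perp\mathcal V_J$. Then
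$$|\theta|_J\ge\sqrt t\,\|\theta_2\|,\qquad|\theta|_J\ge c\|\theta_1\|-C\|\theta_2\|.$$
These two bounds prove the lemma. ∎

### B.2. Proof of Lemma 3.1(i)

Let $\lambda_j$ be the eigenvalues of $\Lambda$, and let $W\sim\mathcal N(0,I_p)$ be independent of $\zeta$. Over $\theta\in\Theta$, $\rho\in\mathbb R^p$ and $u\in L^2(\zeta,W)$, consider the convex program
$$\min\ \mathbb E[1_P\,\ell(A,\tilde x^\top\theta+W^\top\rho+u)]+\tfrac12b^\top\Lambda b+\tfrac12\sum_j\lambda_j\rho_j^2\quad\text{subject to}\quad\|u\|_2\le n^{-1/2}\sum_j\rho_j .$$
Put $s=\|\rho\|$, so that $\|u\|_2\le\sqrt\kappa s$. We first show that $\|\theta\|+s\le C$ wherever the objective is at most $\log2$. We use $\ell(A,t)\ge(Yt)_-$.

If $\Lambda\succeq cI$, the penalty bounds $b$ and $s$. Then (A2) bounds the intercept.

If $\Lambda=0$, let $T=1_P\,(Y(\tilde x^\top\theta+W^\top\rho))_-$. The definition of $\kappa_*$ gives $\|T\|_2^2\ge s^2\kappa_*|P|/n$, so feasibility gives $\|u\|_2\le\sqrt{1-c}\,\|T\|_2$. By (A.3), $\|T\|_2\ge c(\|\theta\|+s)$. Thus $(T-|u|)_+$ has $L^2$ norm at least $c(\|\theta\|+s)$ and $L^4$ norm at most $C(\|\theta\|+s)$. By Hölder's inequality its mean is at least $c(\|\theta\|+s)$. This mean is a lower bound for the objective.

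A minimizer therefore exists, by weak lower semicontinuity. Let $\eta$ be its linear predictor and $\psi=1_P(A-\sigma(\eta))$, which is nonzero.

Suppose $\sum_j\rho_j=0$. Then $u=0$, and by Jensen's inequality $(\theta,0,0)$ is also a minimizer. At that point $\mathbb E[\psi W]=0$. The feasible direction $\rho=\mathbf 1$, $u=pn^{-1/2}\psi/\|\psi\|_2$ then decreases the objective, a contradiction. So $\sum_j\rho_j>0$.

The first-order conditions are the equations for $\theta$ in (3.2), together with
$$u=\tau\psi,\qquad\tau\|\psi\|_2=n^{-1/2}\sum_j\rho_j,\qquad\mathbb E[\psi W_j]+n^{-1/2}\|\psi\|_2=\lambda_j\rho_j .$$
Take $G=W^\top\rho$ and $\varpi=-\mathbb E\dot\psi$. Stein's identity gives $\mathbb E[\psi W_j]=-\varpi\rho_j$. Hence $\rho_j=n^{-1/2}\|\psi\|_2/(\lambda_j+\varpi)$, which yields (3.2).

Conversely, this formula for $\rho$ turns any solution of (3.2) into a point satisfying the first-order conditions, hence a minimizer. By strict convexity of $\ell$, two minimizers have the same $\eta$ on $P$, and so the same $\psi$. Since $\psi$ is bounded, they have the same $\rho$. They then have the same $\tau$, $\theta$ and $\varpi$.

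Finally, $\|\eta\|_2\le C$ gives $\|\psi\|_2\ge c$ and so $\tau\le C$. Since
$$-\dot\psi=\frac{1_P\,\sigma'(\eta)}{1+\tau\sigma'(\eta)}\le\frac1{4+\tau},$$
we get $\varpi\ge c$, $\|Q\|\le C$ and $s\le C\sqrt\kappa$. We also record that
$$\frac{\operatorname{tr}Q^2}{n}\,\mathbb E\dot\psi^2\le\frac\tau\varpi\cdot\frac{\varpi}{4+\tau}\le1-c.\tag{B.1}$$
∎

### B.3. Proof of Lemma A.3

By (3.2) and (A.1), the map $G\mapsto\Gamma_Q\psi(\zeta,G)$ preserves the sphere of radius $s$ in $\mathcal G$. Let $G,G'$ on this sphere have correlation $\varrho$. A Hermite expansion and the inequality $1-\varrho^k\le k(1-\varrho)$ give
$$\|\psi(G)-\psi(G')\|_2^2\le\mathbb E\dot\psi^2\,\|G-G'\|_2^2 .$$
By (B.1), the map is a contraction, uniformly in $n$. Iterating from $s\kappa^{-1/2}\Gamma_I1$ gives a fixed point, which is tame by (T1).

By (T3), $\tilde X\check\theta\approx\tilde X\theta+[G]+\tau[\psi]\approx[\eta]$. The vector of sample scores at $\check\theta$ is therefore $\approx[\psi]$. Stein's identity gives $\Pi\psi=-\varpi G=-\varpi\Gamma_Q\psi$. Hence (T4) gives
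$$X^*[\psi]\approx\Lambda b+(I-\varpi Q)h[\psi]=\Lambda(b+Qh[\psi]).$$
If an intercept is fitted, also $\langle\mathbf 1,[\psi]\rangle_n\approx0$. Thus the gradient of the sample objective at $\check\theta$ is $o_p(1)$. Deleting $J$ changes it by at most $\|\tilde X\|\sqrt{|J|/n}$.

It remains to show that whp all these objectives are uniformly strongly convex on the unit ball of $\Theta$ around $\check\theta$. At any $\theta'$ in this ball, $\|\tilde X\theta'\|_n\le C$. So at most $\delta n/2$ linear predictors exceed a suitable constant $T$ in absolute value. The Hessian of the loss is then at least
$$\sigma'(T)\,n^{-1}\sum_{i\in P\setminus J'}\tilde x_i\tilde x_i^\top\qquad\text{for some }J'\text{ with }|J'|\le\delta n .$$
If $\Lambda=0$, apply Lemma A.2 with $D=1_P$. Otherwise the penalty controls the slope. The intercept is then controlled by $\|1_{P\setminus J'}(\theta_0+Xb)\|_n\ge c|\theta_0|-C\|b\|$. ∎

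### B.4. Proof of Lemma A.4

Since $\dot\eta\ge(1+\tau/4)^{-1}$, the condition $\mathbb E\dot f=0$ determines a bounded $\mu$. By (A.3), $\mathbb E[D\tilde x\tilde x^\top]\succeq cI$, so $\mathbb E[\tilde xf]=0$ determines a bounded $\vartheta$. Thus $L=\tilde x^\top\vartheta+\mu\eta$ and $f$ are tame, and $\Pi f=0$.

The variable $D$ is independent of $\mathcal G$. Hence $N\mapsto-\Gamma_I(f+DN/d)$ is a contraction of $\mathcal G$ with constant $\sqrt{\kappa/d}\le\sqrt{1-c}$. Its fixed point is tame and satisfies (A.2). By (T2)–(T4),
$$\tilde X^*[q]\approx0,\qquad Xh[q]\approx\kappa[q]-[N].$$
The definition of $q$ can be rearranged as $q+v=D(dL+N-\kappa q)/(d-\kappa)$. Therefore
$$[q]+[v]\approx\mathbf D\,\frac{d\,\tilde X(\vartheta+\mu\check\theta)-Xh[q]}{d-\kappa}=:\mathbf D\tilde X\check\vartheta .$$
Write $\mathbf q(\mathbf v)=-\mathbf v+\mathbf D\tilde X\hat\vartheta$. Applying $\tilde X^*$ to both relations gives $\tilde X^*\mathbf D\tilde X(\hat\vartheta-\check\vartheta)\approx0$. Lemma A.2 yields $\hat\vartheta\approx\check\vartheta$, and so $\mathbf q(\mathbf v)\approx[q]$. ∎

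### B.5. Proof of Lemma 3.1(ii)

The coefficients were treated in Section B.4. The variables $G_m,N_m$ constructed above lie in $\mathcal G$, and (3.4) follows from (A.1). By (A.1) and (A.2),
$$\mathbb E[q_lG_m]=\mathbb E[N_lG_m]=-\tau_m\mathbb E[q_l\psi_m].$$
Hence $\mathbb E[q_l\eta_m]=0$. Also $\mathbb E[N_mN_l]=\kappa\,\mathbb E[q_mq_l]$. Substituting $q=f+DN/d$ in these two identities and applying Stein's identity gives (3.5) and (3.6). The denominator in (3.6) is positive because $\mathbb E[D_mD_l]\le d_l$ and $\kappa<d_m$.

For uniqueness, view the right side of (3.4) as a function of $\mathbb E[G_mG_l]$. Its derivative is $n^{-1}\operatorname{tr}(Q_mQ_l)\mathbb E[\dot\psi_m\dot\psi_l]$. By Cauchy–Schwarz and (B.1), this is less than one in absolute value. So (3.4) has one solution, and (3.5) and (3.6) are then explicit. ∎

## Appendix C. Proof of Proposition A.1

### C.1. A leave-one-out recursion

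Call $F(\zeta,g)$ *admissible* if it is smooth in $g\in\mathbb R^k$, and $F$ and each of its $g$-derivatives are bounded uniformly in $n,\zeta,g$. A *program* is a list of fixed length,
$$u_k=F_k(\zeta,g_1,\dots,g_{k-1}),\qquad g_k=\Gamma_{B_k}u_k,$$
with admissible $F_k$ and deterministic $B_k$ of bounded norm. Its members $u_k$ are called *elementary*. Any two programs can be concatenated.

We attach sample quantities to a program. For $t\in[0,1]^n$, let $t^j$ be $t$ with its $j$th coordinate set to zero. Let $\mathbb E_j$ integrate over row $j$. Define recursively
$$g_{lj}(t)=x_j^\top B_lh_l(t^j),\qquad u_{kj}(t)=F_k(\zeta_j,g_{1j}(t),\dots,g_{k-1,j}(t)),$$
$$\Xi_{kj}(t)=(1-\mathbb E_j)\,x_ju_{kj}(t),\qquad h_k(t)=\frac1n\sum_jt_j\,\Xi_{kj}(t).$$
Then $h_k(t)$ is *local*, meaning that it does not involve row $l$ when $t_l=0$. Set $[u_k]=(u_{kj}(\mathbf 1))_j$ and $h[u_k]=h_k(\mathbf 1)$, and write $h_k^i=h_k(\mathbf 1^i)$.

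For a set $J$ of distinct indices, let $\partial_J=\prod_{j\in J}\partial/\partial t_j$. Write $V=\mathcal O(L)$ if
$$\|\partial_JV(t)\|_r\le C_{r,|J|}\,L\,n^{-|J|/2}$$
for all $r$ and $J$, uniformly in $t$ and in the row indices. For matrices we use the operator norm.

The first lemma is a form of the fluctuation averaging argument of [11].

**Lemma C.1.** *Let $V_j(t)$, $j\in\mathcal I\subset[n]$, be random vectors with $\mathbb E_jV_j=0$. Suppose that, with respect to the indices in $\mathcal I\setminus\{j\}$, each $V_j$ is local and $\mathcal O(L)$. Then $\|\sum_jV_j\|_r\le C_rL\sqrt n$.*

*Proof.* Take $r$ even and expand $\mathbb E\|\sum_jV_j\|^r$ over tuples $(j_1,\dots,j_r)$. Let $\mathcal L$ be the set of indices occurring exactly once in a tuple. For each $l\in\mathcal L\setminus\{j\}$, split $V_j$ into its value at $t_l=0$ and its increment from $0$ to $t_l$. This gives $V_j=\sum_JV_j^J$, where $J$ lists the increments.

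We have $\|V_j^J\|_r\le CLn^{-|J|/2}$ and $\mathbb E_jV_j^J=0$. Moreover $V_j^J$ does not involve the rows in $\mathcal L\setminus(J\cup\{j\})$. A product of such terms has mean zero unless every $l\in\mathcal L$ lies in one of the sets $J$. So the tuple contributes $O(L^rn^{-|\mathcal L|/2})$. There are $O(n^{(r+|\mathcal L|)/2})$ tuples with a given $|\mathcal L|$. ∎

**Lemma C.2.** *(a) $h_k=\mathcal O(1)$, $g_{kj}=\mathcal O(1)$ and $u_{kj}=\mathcal O(1)$. In particular $\|h_k-h_k^i\|_r=O(n^{-1/2})$.*

*(b) Let $B(t)=\mathcal O(1)$ be a local random matrix that involves neither row $i$ nor $t_i$. Then, at $t=\mathbf 1$,*
$$\big\|x_i^\top B(h_k-h_k^i)-n^{-1}(\operatorname{tr}B)\,u_{ki}\big\|_r=O(n^{-1/2}).$$

*Proof.* (a) Suppose $h_l=\mathcal O(1)$ for $l<k$. As $h_l(t^j)$ is independent of $x_j$, (A1) gives $g_{lj}=\mathcal O(1)$. The chain rule and Hölder's inequality give $u_{kj}=\mathcal O(1)$ and $\Xi_{kj}=\mathcal O(\sqrt n)$. Now
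$$\partial_Jh_k=\frac1n\sum_{j\in J}\partial_{J\setminus j}\Xi_{kj}+\frac1n\sum_{j\notin J}t_j\,\partial_J\Xi_{kj}.$$
Both terms are $O(n^{-|J|/2})$ in $L^r$, the second by Lemma C.1.

(b) We have
$$h_k-h_k^i=\frac1n\Xi_{ki}+\int_0^1\frac1n\sum_{j\ne i}\partial_i\Xi_{kj}\,dt_i .$$
By (A1), the first term contributes $n^{-1}(\operatorname{tr}B)u_{ki}+O(n^{-1/2})$. Here we used $\|\mathbb E_i[x_iu_{ki}]\|\le C$.

In the $j$th term of the sum, write $B=B(t^j)+\delta_j$, where $\|\delta_j\|_r=O(n^{-1/2})$. The matrix $B(t^j)$ involves neither row $i$ nor row $j$. Hence
$$x_i^\top B(t^j)\,\partial_i\Xi_{kj}=(1-\mathbb E_j)\big\{x_i^\top B(t^j)x_j\;\partial_iu_{kj}\big\}$$
is $\mathcal O(\sqrt n\cdot n^{-1/2})$ with respect to the remaining indices. By Lemma C.1, its average over $j$ is $O(n^{-1/2})$.

Next, $\delta_j$ is independent of $x_i$, so $x_i^\top\delta_jx_j=O(1)$ in every $L^r$. The same holds with $x_j$ replaced by the independent copy used to compute $\mathbb E_j$. Since $\partial_iu_{kj}=O(n^{-1/2})$, each term $x_i^\top\delta_j\partial_i\Xi_{kj}$ is $O(n^{-1/2})$. ∎

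### C.2. Gaussian replacement

Let $\mathbf h=(h_1,\dots,h_k)$. Let $W=(W_1,\dots,W_k)$ be centered Gaussian, independent of the data, with $\mathbb E[W_lW_m^\top]=n^{-1}\mathbb E[u_lu_m]\,I_p$. A *test function* is a smooth $\Phi$ on $(\mathbb R^p)^k$ whose derivative of each order $r\ge0$, as a multilinear form, has norm at most $C_r(1+\|w\|)^{C_r}$ at $w$.

**Lemma C.3.** *For every $k$ the following hold.*

*(a) $\mathbb E\Phi(\mathbf h)-\mathbb E\Phi(W)\to0$ for every test function $\Phi$.*

*(b) Let $F$ be admissible and $F^{(i)}=F(\zeta_i,g_{1i},\dots,g_{ki})$. Then*
$$\frac1n\sum_iF^{(i)}\approx\mathbb EF,\qquad\frac1n\sum_i\mathbb E_i[x_iF^{(i)}]\approx\mathbb E[xF]+\sum_l\mathbb E[\partial_lF]\,B_lh_l ,$$
*where $\partial_lF$ is the derivative in $g_l$ and the expectations on the right are evaluated at $(\zeta,g_1,\dots,g_k)$.*

*Proof.* We use induction on $k$. For $k=0$ both parts are immediate.

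(a) For $s\in(0,1)$ put $\mathbf h_s=\sqrt s\,\mathbf h+\sqrt{1-s}\,W$, and define $\mathbf h_s^i$ likewise from $\mathbf h^i$. Since $\mathbb E_i\Xi_{li}=0$,
$$\mathbb E\langle h_l,\nabla_l\Phi(\mathbf h_s)\rangle=\frac1n\sum_i\mathbb E\langle\Xi_{li},\nabla_l\Phi(\mathbf h_s)-\nabla_l\Phi(\mathbf h_s^i)\rangle .$$
By Taylor's formula and Lemma C.2(a), this equals
$$\frac{\sqrt s}n\sum_{i,m}\mathbb E\big[u_{li}\,x_i^\top\nabla^2_{lm}\Phi(\mathbf h_s^i)(h_m-h_m^i)\big]+O(\sqrt{s/n}).$$
By the chain rule, Lemma C.2(b) applies to the matrix $\nabla^2_{lm}\Phi(\mathbf h_s^i)$. Part (b) for $k-1$ gives $n^{-1}\sum_iu_{li}u_{mi}\approx\mathbb E[u_lu_m]$, and these averages are bounded. So, uniformly in $s$, the last display is
$$\sqrt s\,\Big\{\sum_m\mathbb E[u_lu_m]\;\frac1n\,\mathbb E\operatorname{tr}\nabla^2_{lm}\Phi(\mathbf h_s)+o(1)\Big\}.$$
Gaussian integration by parts gives the same main term for $\mathbb E\langle W_l,\nabla_l\Phi(\mathbf h_s)\rangle$, with $\sqrt{1-s}$ in place of $\sqrt s$. Hence $\frac d{ds}\mathbb E\Phi(\mathbf h_s)=o(1)$ uniformly, which proves (a).

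(b) Define
$$\phi(w)=\mathbb EF(\zeta,x^\top B_1w_1,\dots,x^\top B_kw_k),\qquad\Psi(w)=\mathbb E[xF(\zeta,x^\top B_1w_1,\dots,x^\top B_kw_k)].$$
By Hölder's inequality, all their derivatives are bounded as multilinear forms, also conditionally on $\iota$. By Lemmas C.1 and C.2(a), the two averages in the statement are $\approx\phi(\mathbf h)$ and $\approx\Psi(\mathbf h)$. The squared errors
$$(\phi(w)-\mathbb EF)^2,\qquad\Big\|\Psi(w)-\mathbb E[xF]-\sum_l\mathbb E[\partial_lF]B_lw_l\Big\|^2$$
are test functions. By (a), it suffices to show that their means at $w=W$ tend to zero. We use the Hermite expansion in $W$.

*Constant terms.* Given $\zeta$, the vector $(x^\top B_lW_l)_l$ is Gaussian with covariances $n^{-1}x^\top B_lB_m^\top x\,\mathbb E[u_lu_m]$. By (A1), these differ from $\mathbb E[g_lg_m]$ by $O(n^{-1/2})$ in $L^2$. Gaussian interpolation and isotropy then give $\mathbb E\phi(W)=\mathbb EF+o(1)$ and $\|\mathbb E\Psi(W)-\mathbb E[xF]\|=o(1)$. The Poincaré inequality gives $\operatorname{Var}\phi(W)=O(1/n)$, which settles the claim for $\phi$.

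*Linear term.* For $\Psi$ this is $\sum_l\mathbb E[xx^\top c_l]B_lW_l$. Here $c_l(\zeta)$ is the average of $\partial_lF$ over $W$, and $\mathbb Ec_l=\mathbb E\partial_lF+o(1)$ as above. By duality, (A1) gives $\|\mathbb E[(xx^\top-I)c_l]\|_F\le C$. So the linear term is $\sum_l\mathbb E[\partial_lF]B_lW_l+o(1)$ in $L^2$.

*Higher terms.* Their total squared $L^2$ norm is at most $Cn^{-2}\mathbb E\|\nabla^2\Psi(W)\|_F^2$. With $x'$ an independent copy of $x$,
$$\|\nabla^2_{lm}\Psi\|_F^2\le C\,\mathbb E\big[|x^\top x'|\,|x^\top B_lB_l^\top x'|\,|x^\top B_mB_m^\top x'|\big]\le Cn^{3/2}.$$
They are therefore negligible. ∎

### C.3. Conclusion

Consider first elementary variables. Lemma C.3(b), applied to $uu'$, gives the first claim of (T2). The second and third follow from Lemma C.3(a) with the test functions $(\langle B_lw_l,B_mw_m\rangle-\mathbb E[g_lg_m])^2$ and $\sum_j(B_lw_l)_j^4$. The last holds because $[u]$ is bounded.

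Lemma C.2(b) gives
$$XB_kh_k\approx(g_{ki})_i+n^{-1}(\operatorname{tr}B_k)[u_k].\tag{C.1}$$
For $u=F(\zeta,g_1,\dots,g_k)$, Lemma C.3(b) and Stein's identity give
$$X^*[u]\approx\mathbb E[xu]+h[u]+\sum_l\mathbb E[\partial_lF]B_lh_l,\qquad\Pi u=\sum_l\mathbb E[\partial_lF]\,\Gamma_{B_l}u_l.\tag{C.2}$$

Now call $u$ *tame* if, for each $r$, some elementary $u^{(r)}$ has $\limsup_n\|u-u^{(r)}\|_2\le1/r$. Set $[u]=[u^{(r_n)}]$ and $h[u]=h[u^{(r_n)}]$, with $r_n\to\infty$ slowly enough. By (T2) for elementary variables and a diagonal argument, every elementary $u'$ then satisfies
$$\|[u]-[u']\|_n+\|h[u]-h[u']\|\le2\|u-u'\|_2+o_p(1).$$
Linearity and (T2) extend to tame variables by this inequality.

For (T1), approximate the arguments by elementary variables, then truncate and mollify $F$. Both $g_k$ and $g_{ki}$ have bounded fourth moments. Smooth truncation therefore shows that $g_k$ is tame, with $[g_k]\approx(g_{ki})_i$. By (A.1), $\Gamma_Bu$ is tame for every tame $u$. Closure under uniform limits is immediate.

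Since $\|X\|\le C$ whp (Section B.1), (C.1) extends to (T3).

For (T4), apply (C.2) to an elementary $u^\varepsilon$ within $\varepsilon$ of $u$. By (T2), the distance from the sum in (C.2) to $Bh[u']$ is $\approx\|\Pi u^\varepsilon-\Gamma_Bu'\|_2\le\varepsilon$. Let $\varepsilon\to0$.

For (T5), choose an elementary $u_k$ within $\varepsilon$ of $u$, with $B_k=B$, and put $\Delta_i=b_i-Bh_k^i$. This vector is independent of $x_i$, and $\max_i\|\Delta_i\|\le C\varepsilon$ whp by Lemma C.2(a). By isotropy,
$$\mathbb E\big[(x_i^\top b_i-g_{ki})^2\,1\{\|\Delta_i\|\le C\varepsilon\}\big]\le C^2\varepsilon^2 .$$
Averaging over $i$ and letting $\varepsilon\to0$ completes the proof. ∎
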